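\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Qi}{Q_{\backslash 1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title{\textbf{The Likelihood Ideal Without Genericity}}
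\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The likelihood correspondence of a hypersurface arrangement lies in the locus where an explicit matrix drops rank. We prove that, for every arrangement, its prime ideal is the quotient of that determinantal ideal by one explicit polynomial. The exponent in our formula is optimal. For a Jacobian of full rank, no quotient is needed exactly when the arrangement is strict normal crossing and mildly ramified. Normal crossing alone does not suffice. When it fails at finitely many points, we characterize by quasi-homogeneity the likelihood ideals whose generators are linear in the data. These ideals are Cohen--Macaulay, and we determine their additional generators.
\end{abstract}

\section{Introduction}

Likelihood inference in statistics and the scattering equations in physics both ask for the critical points of a product of powers of polynomials. This paper is about the equations that these points satisfy as the exponents vary. We allow the polynomials to be arbitrary.

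Let $f_1,\ldots,f_m$ be nonzero forms of positive degrees $d_1,\ldots,d_m$ in $R=\CC[x_1,\ldots,x_n]$, where $n\ge2$. They define an arrangement $\cA$ in $\PP^{n-1}$. We put $S=R[s_1,\ldots,s_m]$ and
\[
f=f_1\cdots f_m,\qquad \ell=s_1\log f_1+\cdots+s_m\log f_m,\qquad J=(\partial f_i/\partial x_j).
\]

\begin{definition}
The \emph{likelihood ideal} of $\cA$ is
\[
I_\cA\,=\,S\,\cap\,\langle\partial_1\ell,\ldots,\partial_n\ell\rangle\,\CC(x)[s],\qquad\text{where }\partial_j=\partial/\partial x_j.
\]
It is prime of codimension $\rk J$, and $I_\cA\cap R=0$. Its variety is the \emph{likelihood correspondence}. This is the closure of the set of pairs $(s,x)$ such that $f(x)\neq0$, the rank of $J(x)$ is maximal, and $x$ is a critical point of $\ell$. By \cite[Theorem 1.1]{KKMSW}, the ring $S/I_\cA$ is a Rees algebra.
\end{definition}

Kahle, Schenck, Sturmfels and Wiesmann \cite{KSSW} introduced a determinantal ideal $K\subseteq I_\cA$, which we recall in Section~\ref{sec:main}. Their main theorem states that $K=I_\cA$ when $m>n$ and $\cA$ is strict normal crossing (SNC). They ask how close $K$ is to $I_\cA$ for other arrangements, what its primary decomposition is when there are isolated singularities, and what happens for implicit models. We address all three questions. Theorem~\ref{thm:colon} says that
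\[
I_\cA\,=\,K:D f^{\,n-2}\qquad\text{for \emph{every} arrangement,}
\]
where $D$ is a minor of $J$ times some of the $f_i$. Theorem~\ref{thm:snc} decides when $K=I_\cA$. Theorem~\ref{thm:isolated} extends the description of generators to isolated quasi-homogeneous degenerations. It also shows that every other isolated degeneration forces generators that are nonlinear in $s$.

Our first example shows that the theorem of \cite{KSSW} needs one more hypothesis.

\begin{example}[Four diagonal cubics]\label{ex:cubics}
Let $f_i=x_1^3+i\,x_2^3+i^2x_3^3$ for $i=1,2,3,4$. All minors of the $4\times3$ coefficient matrix are nonzero. Hence, at a point with $t$ nonzero coordinates, fewer than $t$ of the cubics vanish, and their gradients are independent. So $\cA$ is SNC. After inverting $f$, the ideal $K$ is generated by the partial derivatives of $\ell$. Here this gives
\[
KS_f=\langle x_1^2\lambda_1,\;x_2^2\lambda_2,\;x_3^2\lambda_3\rangle,\qquad\text{where }\ \lambda_j=\sum_{i=1}^4 i^{\,j-1}\frac{s_i}{f_i}.
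\]
The $\lambda_j$ are independent linear forms in the coordinates $s_i/f_i$. Thus $K$ is neither prime nor radical. Our results give $I_\cA=K:(x_1x_2x_3)^2$.
\end{example}

The ideal $KS_f$ is taken to be prime in \cite[Section 3]{KSSW}, and this can fail where $J$ drops rank. Theorem~\ref{thm:snc} supplies the missing condition. It holds for general forms and for arrangements that contain $n$ independent hyperplanes, so the conclusion of \cite{KSSW} stands in those cases.

We mention the other work closest to ours. For arbitrary $\cA$, a saturation formula with no bound on the exponent appears in \cite[Proposition 2.9]{KKMSW}. Explicit exponents for Rees ideals are known under hypotheses on the presentation matrix, and they depend on its degrees \cite{BM,KPU}. Our exponent depends only on $n$, as in the Brian\c{c}on--Skoda theorem \cite{BS}. Tameness gives sufficient conditions for generation in degree one; see \cite[Corollary 3.8]{CDFV} for hyperplanes, and \cite{Bath,Wal} for the related Liouville ideals. For one hypersurface with isolated singularities, Dimca \cite{Dim} described the non-Koszul Jacobian syzygies by duality, and Andrade, Beorchia, Dimca and Mir\'o-Roig \cite{ABDM} used such syzygies to detect quasi-homogeneity. Theorem~\ref{thm:isolated} is a counterpart of these two results for likelihood ideals.

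Section~\ref{sec:main} states the results. Section~\ref{sec:torsion} proves the colon formula and its version for implicit models. Section~\ref{sec:ram} studies the components of $K$, and Section~\ref{sec:isolated} treats isolated degenerations.

The colon formula is not a list of generators. No such list can have bounded degree in $s$, even for SNC arrangements of four plane curves (Proposition~\ref{prop:unbounded}). We leave open the problem of deciding generation in degree one when normal crossing fails in positive dimension.

\section{Main Results}\label{sec:main}

We grade $S$ by $\deg s_i=(1,0)$ and $\deg x_j=(0,1)$, and we write
\[
\bd=(d_1,\ldots,d_m),\qquad d=d_1+\cdots+d_m,\qquad e=d_1s_1+\cdots+d_ms_m.
\]
As in \cite{KSSW}, consider the matrices
\[
Q=\bigl(\,\mathrm{diag}(f_1,\ldots,f_m)\mid J\,\bigr)\qquad\text{and}\qquad
Q^s=\begin{pmatrix}\mathrm{diag}(f_1,\ldots,f_m)&J\\ s_1\ \cdots\ s_m&0\end{pmatrix}.
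\]
Deleting their first columns gives $\Qi$ and $\Qi^s$. With $I_k$ denoting the ideal of $k\times k$ minors, set
\[
K=\langle e\rangle+I_{m+1}(\Qi^s).
\]
Let $r=\rk J$. Choose any nonzero $r\times r$ minor of $J$, and let $I\subseteq\{1,\ldots,m\}$ be its set of rows. We write $D$ for the product of this minor with $\prod_{i\notin I}f_i$.

\begin{theorem}\label{thm:colon}
Every arrangement $\cA$ satisfies
\[
I_\cA\,=\,K:Df^{\,n-2}.
\]
If $\rk J=n$, then moreover $D\cdot I_m(Q)^{n-2}\cdot I_\cA\subseteq K$. For each $n\geq3$, both statements become false if the exponent $n-2$ is lowered.
\end{theorem}

Here the $f_i$ may be singular, reducible or non-reduced, and they may share factors.

Let $\Sigma\subset\PP^{n-1}$ be the subscheme defined by $I_m(Q)$. A point lies in $\Sigma$ exactly when the $f_i$ that vanish there have dependent gradients. Thus $\cA$ is \emph{SNC} if and only if $\Sigma=\emptyset$. (For $n=2$ we do not require the $f_i$ to be irreducible.) We stratify the complement of $\Sigma$ by the sets
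\[
Z_j=\{\,p\in\PP^{n-1}\backslash\Sigma\,:\,\dim\ker J(p)=j\,\}.
\]

\begin{definition}
The arrangement $\cA$ is \emph{mildly ramified} if, for each $j\ge1$, the set $Z_j$ is empty or has codimension greater than $j$.
\end{definition}

This holds if $\cA$ contains $n$ independent hyperplanes. It also holds for general forms when $m>n$. Indeed, for fixed $p$, the matrix $J(p)$ is a surjective linear function of the coefficients of the $f_i$, so corank $j$ imposes $j(m-n+j)>j$ conditions.

\begin{theorem}\label{thm:snc}
Suppose that $\rk J=n$. Then $K=I_\cA$ if and only if $\cA$ is SNC and mildly ramified. For any SNC arrangement with $m\geq n$, the rank of $J$ is $n$, the ideal $K$ is Cohen--Macaulay, $K:f=K$, and $I_\cA=K:D$.
\end{theorem}

Thus, in the SNC case, $K$ defines the closure of the entire critical scheme, including components on which $J$ drops rank. Removing these can change the generators drastically.

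\begin{proposition}\label{prop:unbounded}
For each $a\geq2$ there is an SNC arrangement of four plane curves of degree $a$ whose likelihood ideal has a minimal generator of degree at least $2a-2$ in $s$.
\end{proposition}

We write vectors in $\ker Q$ as $(a,b)\in R^m\oplus R^n$. The \emph{pre-likelihood ideal} $I_0$ is generated by the corresponding linear forms $\sum a_is_i$. Following \cite{KKMSW}, we call $\cA$ \emph{gentle} if $I_0=I_\cA$.

We say that $\cA$ is \emph{quasi-homogeneous} at $p\in\PP^{n-1}$ if there are analytic coordinates centered at $p$, with positive weights, in which each $f_i$ is a unit times a weighted homogeneous polynomial. The weighted degrees of these $m$ polynomials form the \emph{degree vector}. Its $i$th entry is zero when $f_i(p)\neq0$. Finally, let $N=\coker Q$, graded as a quotient of $\bigoplus_iR(d_i)$, and put
\[
H=\Ext_R^{n-1}\bigl(\Sym^{n-2}N,\,R\bigr).
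\]

\begin{theorem}\label{thm:isolated}
Suppose that $\rk J=n\geq3$ and that $\Sigma$ is finite. Then $\cA$ is gentle if and only if it is mildly ramified and, at each point of $\Sigma$, it is quasi-homogeneous with a degree vector not proportional to $\bd$. In that case the following hold.
\begin{enumerate}
\item The ideal $I_\cA$ is Cohen--Macaulay, and
\[
I_\cA/K\,\simeq\,\bigl(H\otimes_RS/\langle e\rangle\bigr)(-1,\,n-d).
\]
So $I_\cA$ is generated by $K$ and one form of bidegree $(1,d-n+i)$ for each minimal generator of $H$ of degree $i$.
\item If $\mathfrak q_p$ is the primary component of $I_m(Q)$ at $p$, then $K$ has the primary decomposition
\[
K\,=\,I_\cA\,\cap\,\bigcap_{p\in\Sigma}\bigl(\mathfrak q_pS+\langle e\rangle\bigr).
\]
\item Let $\sum_i c_iz^i=(1-z)^n/\prod_{i}(1-d_iz)$, and let $\sigma,\tau$ be the hyperplane classes of $\PP^{m-1}$ and $\PP^{n-1}$. The multidegree of $I_\cA$ is $\sum_{i<n}c_i\sigma^{n-i}\tau^i-\deg(\Sigma)\,\sigma\tau^{n-1}$. In particular, the ML degree, by which we mean the coefficient of $\sigma\tau^{n-1}$, equals $c_{n-1}-\deg\Sigma$.
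\end{enumerate}
\end{theorem}

\begin{remark}
The condition on the degree vector is automatic unless all $m$ hypersurfaces pass through the point. For $n=3$, the scheme $\Sigma$ is finite whenever $f$ is squarefree. The criterion does not extend to $\dim\Sigma=1$. Indeed, the nine planes in $\PP^3$ of \cite[Example 5.3]{CDFV} satisfy all its conditions, but their ideal $I_0$ has an embedded prime.
\end{remark}

In the simplest case the new generator is again a determinant. Suppose that $\Sigma$ is one reduced point. This happens for a single node, a single simple tangency, or $n$ hypersurfaces through one point with general tangent hyperplanes. Take the point to be $p=(0,\ldots,0,1)$. Then $Q(p)$ has rank $m-1$. Let $\eta\in\CC^m$ span its left kernel. Among the indices with $\eta_k\ne0$, choose $k$ with $d_k$ maximal. The row vector on the left below vanishes at $p$, so we can write
\[
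\sum_{i:\,\eta_i\neq0}\eta_i\,x_n^{d_k-d_i}\cdot(\text{row $i$ of }\Qi)\,=\,x_1\rho_1+\cdots+x_{n-1}\rho_{n-1}
\]
with homogeneous row vectors $\rho_j$. Replacing row $k$ of $\Qi^s$ by the $n-1$ rows $\rho_1,\ldots,\rho_{n-1}$ gives a square matrix $M$.

\begin{corollary}\label{cor:simple}
Let $m>n\ge3$. If $\cA$ is mildly ramified and $\Sigma$ is one reduced point, then $I_\cA=K+\langle\det M\rangle$. The new generator has bidegree $\bigl(1,\,d-n-1+(n-2)(d_k-1)\bigr)$.
\end{corollary}

\begin{example}[A tangency]
A general line and three general conics have ML degree $13$ by \cite[Example 1.3]{KSSW}. Let two of the conics become simply tangent. Their gradients are dependent at only finitely many points. If the other two curves are general, then $Z_1$ is finite and $Z_j=\emptyset$ for $j\geq2$. So $I_\cA$ is generated by $K$ and one $6\times6$ determinant of bidegree $(1,4)$. The ML degree is $12$.
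\end{example}

\section{The Torsion of a Symmetric Algebra}\label{sec:torsion}

In this section we prove Theorem~\ref{thm:colon}. Our tool is the trace of a Bezoutian, a classical device that underlies Tate's trace formula \cite[Appendix F]{Kunz}. The use of Jacobians as uniform multipliers for blowup algebras goes back to Lipman and Sathaye \cite{LS}. We prove the next lemma in full because we need it without a regular sequence hypothesis.

\begin{lemma}\label{lem:trace}
Let $P$ be a prime ideal of codimension $c$ in a polynomial ring $\CC[z]$, and let $G=\langle g_1,\ldots,g_c\rangle\subseteq P$. Then every $c\times c$ minor of $(\partial g_i/\partial z_j)$ lies in $P+(G:P)$.
\end{lemma}

\begin{proof}
Choose general linear coordinates $(u,v)$, with $v=(v_1,\ldots,v_c)$. Then $B=\CC[u,v]/P$ is a finite extension of $A=\CC[u]$. It suffices to treat $\det(\partial g/\partial v)$. Indeed, by Cauchy--Binet, these determinants for general coordinates span the same vector space as the minors in question.

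Take new variables $w=(w_1,\ldots,w_c)$, and write
\begin{equation}\label{eq:bezout}
g_i(u,v)-g_i(u,w)=\sum_{j=1}^cb_{ij}(u,v,w)\,(v_j-w_j),\qquad\beta=\det(b_{ij}).
\end{equation}
Then $\beta(u,v,v)=\det(\partial g/\partial v)$. Substitute for $w$ the image $\bar v$ of $v$ in $B$, and let $\bar\beta$ be the image of $\beta$ in the polynomial ring $B[v]$. Since $g_i(u,\bar v)=0$, Cramer's rule gives $\bar\beta\cdot(v_j-\bar v_j)\in G\,B[v]$ for all $j$. Any $h\in P$ satisfies $h(u,\bar v)=0$, so it lies in the ideal generated by the $v_j-\bar v_j$. Hence $\bar\beta h\in G\,B[v]$.

As $A$ is normal, the field trace maps $B$ to $A$. It extends to an $A[v]$-linear map $\Tr:B[v]\to A[v]$. We obtain $\Tr(\bar\beta)\,h\in G$, so $\Tr(\bar\beta)\in G:P$.

At a general point $(u,v)$ of $V(P)$, the value of $\Tr(\bar\beta)$ is the sum of $\beta(u,v,w)$ over all $w$ with $(u,w)\in V(P)$. If $w\neq v$, then $v-w$ is in the kernel of $(b_{ij})$ by \eqref{eq:bezout}, and the summand is zero. Only $\beta(u,v,v)$ remains. Therefore $\det(\partial g/\partial v)-\Tr(\bar\beta)\in P$.
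\end{proof}

The grading by degree in $s$ lets us control the summand in $P$.

\begin{proposition}\label{prop:kill}
Let $P\subset S$ be a prime ideal of codimension $c$, and let $g_1,\ldots,g_c\in P$. Assume that $P$ and the $g_i$ are homogeneous in $s$. Let $\gamma$ be a $c\times c$ minor of the Jacobian of the $g_i$ with respect to $(s,x)$. If $\gamma\in R$, then
\[
\gamma P\,\subseteq\,\langle g_1,\ldots,g_c\rangle+(P\cap R)S.
\]
\end{proposition}

\begin{proof}
Write $\gamma=\pi+\kappa$ with $\pi\in P$ and $\kappa\in G:P$. Both ideals are homogeneous in $s$. Passing to the parts of degree zero in $s$, we may assume $\pi\in P\cap R$.
\end{proof}

For instance, let $\phi$ be an $m\times c$ matrix over $R$ of rank $c$, and let the $g_i$ be the entries of $s\phi$. Then the proposition says that $I_c(\phi)$ annihilates the $R$-torsion of $\Sym(\coker\phi)$.

We next collect some elementary facts about $K$; compare \cite[Sections 3 and 5]{KSSW}.

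\begin{lemma}\label{lem:basic}
For every arrangement,
\[
I_{m+1}(Q^s)\subseteq K\subseteq I_0\subseteq I_\cA\qquad\text{and}\qquad I_m(Q)\,I_0\subseteq K\subseteq I_m(Q)S+\langle e\rangle.
\]
Moreover, $f\,\partial_j\ell\in K$ for all $j$, and $KS_f=\langle\partial_1\ell,\ldots,\partial_n\ell\rangle S_f$.
\end{lemma}

\begin{proof}
Euler's relation gives
\begin{equation}\label{eq:euler}
Q^s\cdot(\bd,-x)^T=(0,\ldots,0,e)^T.
\end{equation}
So a column operation of determinant $d_1$ replaces the first column of $Q^s$ by $(0,\ldots,0,e)^T$. This shows that $I_{m+1}(Q^s)\subseteq K$, that $I_m(Q)=I_m(\Qi)$, and that $N=\coker\Qi$.

Expand a maximal minor of $Q^s$ along its last row. The cofactors are maximal minors of $Q$, and they form a vector in $\ker Q$. This gives both upper bounds for $K$.

For $(a,b)\in\ker Q$, the form $h=\sum a_is_i$ equals $-\sum b_j\partial_j\ell$. Hence $I_0\subseteq I_\cA$ and $I_0S_f\subseteq\langle\partial_1\ell,\ldots,\partial_n\ell\rangle S_f$. The vector $(0,\ldots,0,h)^T$ is a combination of the columns of $Q^s$. Its determinants with any $m$ columns of $Q^s$ show that $I_m(Q)h\subseteq I_{m+1}(Q^s)$. Finally, the minor of $Q^s$ on the columns $1,\ldots,m,m+j$ is $-f\,\partial_j\ell$.
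\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colon}]
For nonzero $\gamma\in R$ we have $K:\gamma\subseteq I_\cA:\gamma=I_\cA$. So we must show that the stated multipliers send $I_\cA$ into $K$.

Suppose first that $r<n$. Take the $r$ forms $f\,\partial_j\ell\in K$, where $j$ runs over the columns of the chosen minor of $J$. Their Jacobian determinant with respect to $(s_i)_{i\in I}$ is $Df^{r-1}$. Proposition~\ref{prop:kill} gives $Df^{r-1}I_\cA\subseteq K$, and $r-1\le n-2$.

Now let $r=n$. For $U\in \mathrm{SL}_{m+n-1}(\CC)$, write
\[
\Qi^s\,U=\begin{pmatrix}A&B\\ \alpha&\beta\end{pmatrix},
\]
where $A$ has size $m\times m$. Put $\delta_U=\det A$, and suppose that $\delta_U\ne0$. The entries $L_1,\ldots,L_{n-1}$ of $\delta_U(\beta-\alpha A^{-1}B)$ are maximal minors of $\Qi^sU$, so they lie in $K$. Let $\gamma\in R$ be the Jacobian determinant of $e,L_1,\ldots,L_{n-1}$ with respect to $(s_i)_{i\in I}$. Write $\nabla$ for the column of derivatives in these $n$ variables. The Schur complement of $A$ gives
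\[
\det\begin{pmatrix}0&A&B\\ \nabla e&\nabla\alpha&\nabla\beta\end{pmatrix}=\pm\,\delta_U^{\,2-n}\,\gamma.
\]
Undo the multiplication by $U$ and the column operation from \eqref{eq:euler}. The matrix becomes $Q$ stacked on the unit row vectors indexed by $I$, and this has determinant $\pm D$. Thus $\gamma=\pm d_1D\,\delta_U^{\,n-2}$, and Proposition~\ref{prop:kill} gives $D\,\delta_U^{\,n-2}I_\cA\subseteq K$.

The forms of degree $n-2$ in the maximal minors of a generic $m\times(m+n-1)$ matrix make up an irreducible representation of $\mathrm{SL}_{m+n-1}(\CC)$. It is spanned by the orbit of any nonzero element. Hence the powers $\delta_U^{\,n-2}$ generate $I_m(Q)^{n-2}$. This proves the second assertion. The first follows because $f\in I_m(Q)$. Optimality is shown in the next example.
\end{proof}

\begin{example}[The exponent is optimal]
Let $c=n-1\ge2$. We use the standard example for sharpness in the Brian\c{c}on--Skoda theorem \cite{BS}:
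\[
g=z_1^{3c-1}+\cdots+z_c^{3c-1}+(z_1\cdots z_c)^3.
\]
Let $J_g$ be its Jacobian ideal in the local ring at the origin. The relation $\sum z_j\,\partial g/\partial z_j\in J_g$ shows that $g$ is a nonzero scalar multiple of $(z_1\cdots z_c)^3$ modulo $J_g$. Up to scalars, the lowest forms of the partials are the $z_j^{3c-2}$. They are a regular sequence, so they generate the ideal of lowest forms of $J_g$. That ideal does not contain $(z_1\cdots z_c)^{3c-3}$. Hence $g^{c-1}\notin J_g$.

Let $\cA$ consist of $f_1=x_n$, the homogenization $f_2$ of $g$ by $x_n$, and the linear forms $x_j+x_n$ for $j<n$. The minor of $J$ given by the $n$ hyperplanes yields $D=\pm f_2$. Put $s^*=(-3c,1,0,\ldots,0)$ and $p=(0,\ldots,0,1)$.

The point $(s^*,p)$ is not in $V(I_\cA)$. Otherwise there is a holomorphic arc in $V(I_\cA)$ through it that is not contained in $V(f)$. The form $\sum s_i\,\mathrm{d}f_i/f_i$ vanishes along this arc. But its residue is the order of $f_2$ on the arc, which is positive.

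Suppose that $Df^{n-3}I_\cA\subseteq K$. Then $f_2^{\,c-1}$ lies in $K$ locally at $(s^*,p)$. Set $s=s^*$ and $x_n=1$, and work modulo $J_g$. Then $e=0$, and the second row of $Q^s$ equals $g$ times the sum of the last row and $3c$ times the first row. So $K$ maps into $J_g$. This gives $g^{c-1}\in J_g$, a contradiction.
\end{example}

From here on we use two standard facts about the maximal minors of a $k\times l$ matrix with $k\le l$; see \cite[Exercise 10.9 and \S A2.6]{Eis}. Their minimal primes have codimension at most $l-k+1$ (\emph{Macaulay's bound}). If the ring is Cohen--Macaulay and the ideal has exactly this codimension, then the Eagon--Northcott complex resolves the quotient, which is Cohen--Macaulay.

Proposition~\ref{prop:kill} also applies to the implicit models of \cite{HKS}, where we regard the sum of the probabilities as one more coordinate. Let $\cV\subset\PP^{m-1}$ be an irreducible variety of codimension $c$ and positive dimension that lies in no coordinate hyperplane. Let $I_\cV\subset\CC[s,x]$ be the ideal of the pairs $(s,x)$ such that $x\in(\CC^*)^m$ is a smooth point of the cone over $\cV$ and is critical for $\sum s_j\log x_j$ on that cone. This is a prime of codimension $m$, and it contracts to $I(\cV)$ in $\CC[x]$.

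Choose forms $g_1,\ldots,g_c\in I(\cV)$ and order the variables so that $\gamma=\det(\partial g_i/\partial x_j)_{i,j\le c}$ is not in $I(\cV)$. Let $\Theta=(x_j\,\partial g_i/\partial x_j)$, and let $\Theta^s$ be this $c\times m$ matrix augmented by the row $s$. Put
\[
K_\cV=\langle I(\cV),\ s_1+\cdots+s_m\rangle+I_{c+1}(\Theta^s).
\]

\begin{corollary}
Every such model satisfies $I_\cV=K_\cV:\gamma\,(\gamma\,x_1\cdots x_c)^{\dim\cV}$. If $I(\cV)=\langle g_1,\ldots,g_c\rangle$ and $\Theta$ has rank $c$ at all points of $\cV$, then $I_\cV=K_\cV$, and this ideal is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Lagrange multipliers give $K_\cV\subseteq I_\cV$. Consider the $g_i$, the form $\sum s_j$, and the minors of $\Theta^s$ on the columns $1,\ldots,c,j$ for $c<j<m$. Their Jacobian with respect to $x_1,\ldots,x_c,s_{c+1},\ldots,s_m$ is block triangular. Its determinant is $\pm\gamma(\gamma x_1\cdots x_c)^{m-c-1}$, which is not in $I_\cV$. Proposition~\ref{prop:kill} gives the first claim.

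For the second, work in the Cohen--Macaulay ring $\CC[\cV][s]/\langle\sum s_j\rangle$, of dimension $2m-c-1$. There the columns of $\Theta^s$ sum to zero, so one can be deleted. Over $x\ne0$, the variety $V(K_\cV)$ is a vector bundle of rank $c$ on the cone over $\cV$, so it is irreducible of dimension $m$. Over $x=0$ it has dimension at most $m-1$. The minors therefore attain Macaulay's bound $m-c-1$. Hence $K_\cV$ is Cohen--Macaulay and $I_\cV$-primary, and the first claim gives equality.
\end{proof}

\section{Ramification and Normal Crossings}\label{sec:ram}

We now locate the extraneous components of $K$. Varieties of ideals in $S$ are taken in $\CC^m\times\CC^n$. For $p\in\PP^{n-1}$, we write $\Lambda_p$ for the $m$-dimensional linear space $\{e=0\}\times\CC p$.

\begin{lemma}\label{lem:components}
Suppose that $\rk J=n$.
\begin{enumerate}
\item The variety $V(K)$ is the union of the spaces $\Lambda_p$ for $p\in\Sigma$, vector bundles $E_j$ of rank $m-n+j$ over the punctured cones over the $Z_j$, and a set of dimension less than $m$ over $x=0$. We have $\dim E_j=m+j-\codim Z_j$, and $V(I_\cA)$ is the closure of $E_0$.
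\item If $\dim V(K)=m$, then $K$ is Cohen--Macaulay.
\item If $K\subseteq C\subseteq I_\cA$, where $C$ is a Cohen--Macaulay ideal with $V(C)=V(I_\cA)$, then $C=I_\cA$.
\item If $\cA$ is gentle, then it is mildly ramified and $V(I_0)$ contains no $\Lambda_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\rk Q(x)<m$, then the fiber of $V(K)$ over $x$ is $\{e=0\}$. Otherwise it consists of all $s$ such that $(s,0)$ is orthogonal to the $n$-dimensional space $\ker Q(x)$. The projection of that space to $\CC^m$ has kernel $\ker J(x)$. So over $Z_j$ there are $n-j$ independent conditions on $s$.

(2) In the polynomial ring $S/\langle e\rangle=R[s_2,\ldots,s_m]$, the maximal minors of the $(m+1)\times(m+n-1)$ matrix $\Qi^s$ have codimension $n-1$. This is Macaulay's bound.

(3) The ideal $C$ is $I_\cA$-primary. By Lemma~\ref{lem:basic}, it agrees with $I_\cA$ over $\CC(x)$.

(4) Here $V(I_0)$ is irreducible of dimension $m$ and dominates $\CC^n$. Its part over any proper subvariety of $\CC^n$ thus has dimension less than $m$. This excludes the $\Lambda_p$. Since $I_m(Q)I_0\subseteq K$, the variety $V(I_0)$ contains each $E_j$. Hence $\dim E_j<m$ for $j\geq1$.
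\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}]
If $K=I_\cA$, then $K=I_0$ and $\cA$ is gentle. Parts (1) and (4) of Lemma~\ref{lem:components} show that $\Sigma=\emptyset$ and that $\cA$ is mildly ramified. Conversely, under these two conditions, the complement of $V(I_\cA)$ in $V(K)$ has dimension less than $m$. By (2), the ideal $K$ is Cohen--Macaulay, so $V(K)=V(I_\cA)$. Now (3) gives $K=I_\cA$.

Let $\cA$ be SNC with $m\ge n$. The $f_i$ that vanish at a point $x\ne0$ have independent gradients, all orthogonal to $x$. So there are at most $n-1$ of them. The map $F=(f_1,\ldots,f_m):\CC^n\to\CC^m$ is therefore finite, and $\rk J=n$.

Let $Z$ be an irreducible subvariety of the punctured cone over $Z_j$. Since $F|_Z$ has finite fibers, generic smoothness gives $T_xZ\cap\ker J(x)=0$ for general $x\in Z$. Hence $\dim Z+j\le n$. If $Z\subseteq V(f_i)$, then the inequality is strict, because both spaces lie in the hyperplane $\ker \mathrm{d}f_i(x)$. Thus $\dim V(K)=m$ and $\dim (V(K)\cap V(f))<m$. So $K$ is Cohen--Macaulay and $K:f=K$. Theorem~\ref{thm:colon} now reads $I_\cA=K:D$.
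\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unbounded}]
Let $f_i=x_3^a+g_i(x_1,x_2)$, where $g_1,\ldots,g_4$ are general binary forms of degree $a$. Each curve is smooth because $g_i$ is squarefree. Two curves meet in $a^2$ distinct points, namely $a$ points on each of the $a$ lines $g_i=g_j$. No three meet, because $g_i-g_j$ and $g_i-g_k$ are coprime. So $\cA$ is SNC.

The map $(g_1-g_4:g_2-g_4:g_3-g_4)$ is a birational immersion of $\PP^1$ onto a plane curve of degree $a$. Its dual curve has degree $2a-2$. The cone over the dual curve is
\[
\Gamma=\Bigl\{\,y\in\CC^4\,:\,\sum y_i=0\ \text{ and }\ \sum y_ig_i\text{ has a multiple root}\,\Bigr\}.
\]
Near $p=(0,0,1)$ we use the coordinates $y_i=s_i/f_i$. The critical equations become $\sum y_i=0$ and $\sum y_i\nabla g_i(x_1,x_2)=0$. They have rank $3$ whenever $(x_1,x_2)\neq0$, and their solutions $y$ do not change when $(x_1,x_2)$ is scaled. Since $y=s$ at $p$, the fiber of $V(I_\cA)$ over $p$ is $\Gamma$. Substituting $p$ into generators of $I_\cA$ gives equations for this fiber. A plane curve of degree $2a-2$ cannot be cut out by forms of smaller degree.
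\end{proof}

\section{Duality and Isolated Degenerations}\label{sec:isolated}

In this section, $\rk J=n\geq3$ and $\Sigma$ is finite. The proof of Theorem~\ref{thm:isolated} has a global part and a local part. The global part needs no assumption on the type of the singularities.

\begin{proposition}\label{prop:dual}
If $\dim V(K)=m$, then $I_0$ is Cohen--Macaulay of codimension $n$, and
\[
I_0/K\,\simeq\,\bigl(H\otimes_RS/\langle e\rangle\bigr)(-1,\,n-d).
\]
\end{proposition}

\begin{proof}
Put $T=S/\langle e\rangle=R[s_2,\ldots,s_m]$ and $\fm=\langle x_1,\ldots,x_n\rangle$. The functor $(-)^\vee=\Ext^{n-1}_T(-,T)$ is an exact duality on Cohen--Macaulay $T$-modules of codimension $n-1$.

Let $\widetilde N$ be the cokernel of $\Qi^s$ over $T$. It has one generator for each row. We call these $y_1,\ldots,y_m,t$, with $\deg y_i=(0,-d_i)$ and $\deg t=(-1,0)$. Clearly $\widetilde N/Tt=N\otimes_RT$. By \eqref{eq:euler}, the module $\widetilde N$ is also the cokernel of $Q^s$ over $T$. Applying $Q^s$ to $\ker Q$ shows that $I_0\,t=0$.

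The Eagon--Northcott complex of $\Qi^s$ resolves $S/K$ over $T$. The transpose of its last map is the standard presentation of $\Sym^{n-2}\widetilde N$, up to a twist. The twist is the sum $(1,d)$ of the row degrees, corrected by $(0,-1)$ for each of the $n$ Jacobian columns. Thus
\[
W:=(S/K)^\vee\,\simeq\,(\Sym^{n-2}\widetilde N)(1,\,d-n).
\]
Let $N'$ be $\Sym^{n-2}N$ modulo its $\fm$-torsion. As $\Sigma$ is finite, $N'$ is zero or Cohen--Macaulay of dimension one. Modules of finite length have no $\Ext^i_R(-,R)$ for $i<n$, so $\Ext_R^{n-1}(N',R)=H$. Setting $t=0$ gives an exact sequence
\[
0\longrightarrow W'\longrightarrow W\longrightarrow(N'\otimes_RT)(1,\,d-n)\longrightarrow0.
\]
The kernel $W'$ is nonzero because $W$ is not $R$-torsion. By the depth lemma, it is Cohen--Macaulay of codimension $n-1$. The dual sequence is
\[
0\longrightarrow(H\otimes_RT)(-1,\,n-d)\longrightarrow S/K\longrightarrow (W')^\vee\longrightarrow0.
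\]
Hence $(W')^\vee=S/C$ for a Cohen--Macaulay ideal $C$ of codimension $n$. This ideal is generated by forms that are linear in $s$. It remains to prove that $C=I_0$.

The kernel of $\Sym^{n-2}\widetilde N\to\Sym^{n-2}N\otimes_RT$ consists of multiples of $t$, so $I_0$ kills it. Therefore $I_0W'$ is $\fm$-torsion. The associated primes of $W'$ have codimension $n-1$ in $T$, and so they do not contain $\fm$. Thus $I_0W'=0$, which gives $I_0\subseteq C$.

Conversely, let $h=\sum a_is_i\in C$ with $a\in R^m$. Each $\delta\in I_m(Q)$ kills $N$, and hence $H$. So $\delta h\in K\subseteq I_0$. This means that $(\delta a,b_\delta)\in\ker Q$ for some $b_\delta\in R^n$. Since $J$ is injective, there is a unique $b\in\CC(x)^n$ with $Q\cdot(a,b)^T=0$, and $b_\delta=\delta b$. The ideal $I_m(Q)$ has codimension at least two, so $b$ has no poles. Hence $h\in I_0$.
\end{proof}

The local part extends K.~Saito's characterization of quasi-homogeneous singularities \cite{Sai}, which is the case $k=1$ below, to several functions. Step~1 uses a residue argument known from the study of slopes \cite{BMM}. Step~2 follows Saito. Step~3 is in the spirit of the work of Scheja and Wiebe on complete intersections \cite{SW}.

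\begin{proposition}\label{prop:saito}
Let $g_1,\ldots,g_k$ be holomorphic germs that vanish at $0\in\CC^c$, where $c\geq2$. Suppose that the matrix $G=(\mathrm{diag}(g)\mid\partial g/\partial z)$ has rank less than $k$ at the origin and nowhere else nearby. Let $\theta$ be a holomorphic vector field with $\theta(g_i)=a_ig_i$ for all $i$, where $a(0)\neq0$. Then there are coordinates with positive weights in which the $g_i$ are units times weighted homogeneous polynomials, with degree vector proportional to $a(0)$.
\end{proposition}

\begin{proof}
The ideal $I_k(G)$ is primary to the maximal ideal. It is unchanged by coordinate changes and by multiplying the $g_i$ by units. The flow of $\theta$ therefore preserves its zero set, so $\theta(0)=0$.

\smallskip\noindent\emph{Step 1: after scaling $\theta$, all $a_i(0)$ are positive.}
Say $a_1(0)\neq0$. Since $G\cdot(a,-\theta)^T=0$, deleting the first column of $G$ gives a matrix $G'$ of the same rank at every point near $0$. Let $Y$ be the set of pairs $(z,\lambda)$, with $z$ near $0$ and $\lambda\in\CC^{k+c-1}$, such that $G'(z)$ augmented by the row $\lambda$ has rank at most $k$.

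By Macaulay's bound, all components of $Y$ have codimension at most $c-1$. The subset $\{z=0\}$ of $Y$ has codimension $c$, and the rest of $Y$ is a vector bundle over $\{z\ne0\}$. So $Y$ is the closure of its part over $\{g_1\cdots g_k\neq0\}$. Every point $(0,\lambda^0)$ is thus the center of a holomorphic arc that otherwise lies in this part.

On the punctured arc, write $\lambda=yG'$ and $yG=(\mu_1,\ldots,\mu_k,\xi)$. Then $\sum a_i\mu_i=\xi\cdot\theta$. Hence $\mu_1$ also extends to the center, and the value $\mu^0$ of $\mu$ there lies in the hyperplane $a(0)^\perp$. As $\lambda^0$ is arbitrary, $\mu^0$ is an arbitrary point of that hyperplane. Along the arc we also have
\[
\sum_i\mu_i\,\frac{\mathrm{d}g_i}{g_i}\,=\,\xi\cdot \mathrm{d}z.
\]
Taking residues gives $\sum\nu_i\mu_i^0=0$, where $\nu_i>0$ is the order of $g_i$ on the arc. So $a(0)^\perp$ is covered by the countably many hyperplanes $\nu^\perp$ with $\nu\in\mathbb Z_{>0}^k$. It must equal one of them. We rescale $\theta$ so that $\alpha_i:=a_i(0)>0$ for all $i$.

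\smallskip\noindent\emph{Step 2: a formal grading.}
The derivation $\theta$ of $\CC[[z]]$ has a Jordan decomposition. In suitable formal coordinates its semisimple part is $\sum w_jz_j\,\partial/\partial z_j$, and this preserves all $\theta$-stable ideals \cite{Sai}. It acts by $\alpha_i$ on the line $\langle g_i\rangle/\langle z\rangle g_i$. So the component of $g_i$ of weight $\alpha_i$ generates $\langle g_i\rangle$, and we replace $g_i$ by it. Passing to real parts, we may take the weights $w_j$ to be real.

Reorder so that $u=(g_{q+1},\ldots,g_k)$ is a maximal subset with independent differentials at $0$. Here $q\geq1$, since $\rk G(0)<k$. Complete $u$ to homogeneous coordinates $(u,v)$. The variables $u$ have positive weights. For $i\le q$, the series $h_i(v)=g_i(0,v)$ has order at least two.

If $q=1$, we make one more adjustment. Choose homogeneous coordinates $v=(v',v'')$ so that the quadratic part of $h_1$ is a nondegenerate form $\omega(v'')$. Completing squares, with $u$ and $v'$ as parameters, uses only substitutions that preserve weights. It leads to $g_1=\tilde g(u,v')+\omega(v'')$. Now give each variable in $v''$ the weight $\alpha_1/2$. Every $g_i$ is still homogeneous of degree $\alpha_i$, and the quadratic part of $h_1$ involves only variables of positive weight.

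\smallskip\noindent\emph{Step 3: all weights are positive.}
Write $w_j$ for the weight of $v_j$. Let $w_-$ and $w_+$ be the smallest and largest of these, and suppose that $w_-\le0$. Let $V_\pm$ be the coordinate subspace on which only the variables $v_j$ of weight $w_\pm$ may be nonzero.

Suppose that all $h_i$ vanish on a nonzero coordinate subspace of $\{u=0\}$. Then $I_k(G)$ restricts there to the ideal of $q\times q$ minors of $(\partial h_i/\partial v_j)$. This ideal is therefore primary to the maximal ideal. In particular, no row of that matrix restricts to zero.

The $h_i$ vanish on $V_-$ because $\alpha_i>0$. If $\partial h_i/\partial v_j$ is nonzero on $V_-$, then
\begin{equation}\label{eq:minus}
\alpha_i-w_j=b\,w_-\le w_-\qquad\text{for some integer }b\ge1.
\end{equation}
Hence $\alpha_i\le w_++w_-\le w_+$ for all $i\le q$. Since the $h_i$ have order at least two, they also vanish on $V_+$. If $\partial h_i/\partial v_j$ is nonzero on $V_+$, then for some integer $b\geq1$ we have
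\[
\alpha_i=b\,w_++w_j\,\ge\, w_++w_-\,\ge\,\alpha_i.
\]
So $b=1$ and $w_j=w_-$. It follows that $\alpha_i=w_++w_-$ for all $i\le q$. This in turn forces $w_j=w_+$ in \eqref{eq:minus}.

Thus the restriction of $(\partial h_i/\partial v_j)$ to $V_\pm$ has at most $\dim V_\mp$ nonzero columns. Macaulay's bound gives
\[
\dim V_+\le\dim V_--q+1\qquad\text{and}\qquad\dim V_-\le\dim V_+-q+1.
\]
Hence $q=1$. The equality $b=1$ on $V_+$ says that a variable of weight $w_-$ occurs in the quadratic part of $h_1$. This contradicts Step~2.

All weights are therefore positive, and the $g_i$ are polynomials in the new coordinates. By Artin approximation \cite{Art}, the coordinates and the units can be chosen convergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
If $\cA$ is mildly ramified, then $\dim V(K)=m$. By Lemma~\ref{lem:components}, the ideal $K$ is then Cohen--Macaulay, and its components are $V(I_\cA)$ and the $\Lambda_p$ for $p\in\Sigma$. By Proposition~\ref{prop:dual}, the ideal $I_0$ is Cohen--Macaulay of the same codimension. Parts (3) and (4) of Lemma~\ref{lem:components} now give
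\begin{equation}\label{eq:criterion}
\cA\text{ is gentle}\iff\cA\text{ is mildly ramified and }\Lambda_p\not\subseteq V(I_0)\text{ for all }p\in\Sigma.
\end{equation}

Fix $p\in\Sigma$, say $p=(0,\ldots,0,1)$, and put $g_i(z)=f_i(z,1)$. The condition $\Lambda_p\not\subseteq V(I_0)$ says that some $(a,b)\in\ker Q$ has $a(p)\notin\CC\bd$. By flatness, we may allow $a$ and $b$ to be holomorphic germs at $p$. We can then add a multiple of $(\bd,-x)$ to make $b_n=0$, and restrict to $x_n=1$. This gives a vector field $\theta$ with
\begin{equation}\label{eq:field}
\theta(g_i)=a_ig_i\ \text{ for }i=1,\ldots,m,\qquad a(0)\notin\CC\bd.
\end{equation}
Conversely, any such $\theta$ extends by homogeneity to a holomorphic vector in the kernel of $Q$. So $\Lambda_p\not\subseteq V(I_0)$ if and only if \eqref{eq:field} has a solution.

If $\cA$ is quasi-homogeneous at $p$ with degree vector outside $\CC\bd$, then the weighted Euler field solves \eqref{eq:field}. Conversely, let $\theta$ be a solution. Its flow preserves $\Sigma$, so $\theta(0)=0$. Hence $a_i(0)=0$ whenever $g_i(0)\ne0$. Proposition~\ref{prop:saito}, applied to the other $g_i$, shows that $\cA$ is quasi-homogeneous at $p$ with degree vector proportional to $a(0)$. This proves the criterion.

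Now let $\cA$ be gentle. Statement (1) is Proposition~\ref{prop:dual}. For (2), note that $K$ has no embedded primes, and that its component at $I_\cA$ is $I_\cA$ itself. Localize at the prime ideal of $\Lambda_p$. There $I_0$ is the unit ideal, so Lemma~\ref{lem:basic} shows that $K$ agrees with $I_m(Q)S+\langle e\rangle$. The primary component is thus $\mathfrak q_pS+\langle e\rangle$.

For (3), the multidegree of $K$ is $\sum_{i<n}c_i\sigma^{n-i}\tau^i$. This is the Giambelli--Thom--Porteous computation in the proof of \cite[Lemma 4.3]{KSSW}, which uses only that $K$ has codimension $n$. By (2), the components other than $I_\cA$ contribute $\deg(\Sigma)\,\sigma\tau^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Mild ramification implies $\rk J=n$. Let $\fp=\langle x_1,\ldots,x_{n-1}\rangle$. The Fitting ideal $I_m(Q)R_\fp$ of $N_\fp$ equals $\fp R_\fp$. It is not contained in $\fp^2R_\fp$, so $N_\fp$ is cyclic. Thus $N_\fp\simeq R_\fp/\fp R_\fp$ and $\rk Q(p)=m-1$.

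Let $v$ be the vector of cofactors of the last row of $M$. It is orthogonal to the $\rho_j$ and to the rows $i\ne k$ of $\Qi$, and hence also to row $k$. So $(a,b):=(0,v)$ lies in $\ker Q$, and $\det M=\sum a_is_i\in I_0$.

We claim that $\det M$ does not vanish on $\Lambda_p$. The rows $i\neq k$ of $\Qi$ are independent at $p$. Over $R_\fp$, their kernel $E$ is a free summand of rank $n$, and $N_\fp$ is the cokernel of $\sum x_j\rho_j:E\to R_\fp$. The image of this map is therefore $\fp R_\fp$. Reducing modulo $\fp^2$, we see that the $\rho_j$ are independent on $E/\fp E$. Hence $v(p)\neq0$.

Suppose that $a(p)=0$. Then $b(p)\ne0$ and $J(p)b(p)=0$. The flow of the vector field $b$ preserves the cone $\CC p$ over $\Sigma$, so $b(p)$ is a multiple of $p$. By Euler's relation, all $f_i$ vanish at $p$. This gives $\rk Q(p)\le n-1<m-1$, which is false. Thus $a(p)\ne0$. Since $a_1=0$, we have $a(p)\notin\CC\bd$, and the claim follows. In particular $\det M\notin K$, and $\cA$ is gentle by \eqref{eq:criterion}.

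Sending the $i$th generator of $N$ to $\eta_ix_n^{d_k-d_i}$ defines a surjection $N\to(R/\fp)(d_k)$ whose kernel has finite length. The same then holds for the induced map $\Sym^{n-2}N\to(R/\fp)((n-2)d_k)$. The Koszul complex of $\fp$ gives
\[
H\,\simeq\,(R/\fp)\bigl(n-1-(n-2)d_k\bigr).
\]
By Theorem~\ref{thm:isolated}, the module $I_\cA/K$ is cyclic, with generator of bidegree $(1,\,d-2n+1+(n-2)d_k)$. The degree of $\det M$ in $x$ is $(d-d_k)+(n-1)(d_k-1)-n$, which is the same number. Since $\det M\notin K$, it generates $I_\cA/K$.
\end{proof}

\end{document}
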